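# Max-flow min-cut for term sets: Shannon entropy, sharp constants and the exact Rényi threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Riis and Gadouleau proved that a term set with min-cut $\rho$ can be interpreted on an $n$-letter alphabet so as to have $\Theta(n^\rho)$ outputs. They asked whether the Shannon entropy of the output also reaches the min-cut. We prove that it does, with bounded additive loss. The loss tends to zero for a class that includes all term sets of depth one, so these have $(1-o(1))n^\rho$ outputs. We also determine, for each $\rho$, exactly which Rényi orders satisfy a max-flow min-cut theorem, and we find the optimal Rényi rate of every order for every term set of depth one.

## 1. Introduction

### Setting

A *term set* $\Gamma$ is a finite nonempty set of terms built from variables and function symbols of positive arity. Let $V$ be its set of subterms, let $s=|V|$, and let $k$ be the number of variables. Write $\mathrm{ch}(v)$ for the set of direct subterms of $v$, and $\mathrm{ch}(U)=\bigcup_{v\in U}\mathrm{ch}(v)$.

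Draw an edge $u\to v$ whenever $u\in\mathrm{ch}(v)$. A *cut* is a subset of $V$ meeting every directed path from a variable to $\Gamma$, including paths of length zero. The minimum size of a cut is $\rho=\rho(\Gamma)\ge1$. We call $\Gamma$ *flat* (of depth one) if each of its terms is a variable or a symbol applied to variables.

An *interpretation* on an alphabet $A$ of size $n$ assigns one function $A^d\to A$ to each $d$-ary symbol. It induces a map $\psi:A^k\to A^\Gamma$. Let $p$ be the distribution of $\psi(\xi)$ for a uniform input $\xi$, and put
$$H_\alpha(\psi)=\frac1{1-\alpha}\ln\sum_\eta p(\eta)^\alpha ,$$
with the usual limits at $\alpha=0,1,\infty$. Let $H_\alpha(\Gamma,n)$ be the maximum over interpretations. Let $D(\Gamma,n)=\exp H_0(\Gamma,n)$ be the maximum image size.

The entropy $H_\alpha$ is nonincreasing in $\alpha$. The values on a cut determine the output, so $H_\alpha\le\rho\ln n$. The entropies in [1] are ours divided by $\ln n$. Implied constants may depend on $\Gamma$ and $\alpha$.

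### Previous results

The following are due to Riis and Gadouleau [1].

* Routing with headers gives $\lfloor n/s\rfloor^\rho\le D(\Gamma,n)\le n^\rho$. Riis's recent papers [2, 3] build on this bound, which is stated in this form in [3].
* $H_\alpha(\Gamma,n)/\ln n\to\rho$ for $\alpha<1$. For each $m\ge2$ there is a term set with $\rho=m^2$ for which this fails when $\alpha>m/(m-1)$. The Shannon case $\alpha=1$ was left open, and I know of no later solution.
* Their case study $\Gamma_\square=\{f(x,y),f(x,z),f(w,y),f(w,z)\}$ has $\rho=4$ and is never bijective. Their construction for prime $n$, analysed using an idea of Keevash and Sisask, has optimal Rényi rates and $(\frac12+o(1))n^4$ outputs.

### New results

For $C\subseteq V$, let $\overline C$ be the least superset of $C$ that contains every non-variable $v$ with $\mathrm{ch}(v)\subseteq\overline C$. Call a minimum cut $C$ *expanding* if
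$$|\mathrm{ch}(U)\setminus\overline C|>|U|$$
for every nonempty set $U$ of non-variable members of $C$. Let $\nu$ be the number of expanding minimum cuts. Let $h$ be the number of subterms that are not variables, are not in $\Gamma$, and lie in no minimum cut.

**Theorem 1.** *Every term set satisfies $1\le\nu\le\min\{2^h,(s/\rho)^\rho\}$ and*
$$H_1(\Gamma,n)\ge\rho\ln n-\ln\nu-O(n^{-1/5}).$$
*Consequently $D(\Gamma,n)\ge(1-O(n^{-1/5}))\,n^\rho/\nu$. In particular, if $\nu=1$, then*
$$H_1(\Gamma,n)=\rho\ln n-o(1),\qquad D(\Gamma,n)=(1-o(1))\,n^\rho .$$

This answers the Shannon question for all term sets. It also improves the constant $s^{-\rho}$ by a factor of at least $\rho^\rho$.

The optimal constant $1$ is obtained whenever the minimum cut is unique, and whenever $h=0$. The latter case includes term sets of any depth in which every subterm lies in a minimum cut. It also includes all flat term sets, such as $\Gamma_\square$ and the "diamond" of [2].

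**Theorem 2.** *For every term set and every $1<\alpha<\infty$,*
$$H_\alpha(\Gamma,n)\ge\min\Big\{\rho,\ 2+\frac1{\alpha-1}\Big\}\ln n-O(1).$$
*For each $\rho$, a single flat term set with min-cut $\rho$ attains this bound, up to $O(1)$, for every such $\alpha$.*

*Hence, for $0\le\alpha\le\infty$, the statement "$H_\alpha(\Gamma,n)/\ln n\to\rho$ for all $\Gamma$ with min-cut $\rho$" holds if and only if*
$$\rho\le2\qquad\text{or}\qquad\alpha\le1+\frac1{\rho-2}.$$

For a partition $\pi$ of the variables into $k-c(\pi)$ blocks, let $\Gamma/\pi$ be the term set obtained by identifying the variables in each block.

**Theorem 3.** *If $\Gamma$ is flat and $1<\alpha<\infty$, then $H_\alpha(\Gamma,n)=R_\alpha\ln n-O(1)$, where*
$$R_\alpha=\min_\pi\Big\{\rho(\Gamma/\pi)+\frac{\alpha}{\alpha-1}\,c(\pi)\Big\}.$$
*Moreover, $H_\infty(\Gamma,n)/\ln n\to\min_\pi\{\rho(\Gamma/\pi)+c(\pi)\}$.*

The proofs use random coding [4] and random linear coefficients [5]. Minimum cuts govern moments in a similar way in random tensor networks [6], including networks with a repeated tensor [7]. The sharp constant comes from a two-round code, reminiscent of a Feistel cipher. In it, half of each output symbol both carries data and tells the receiver which linear map produced the other half.

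## 2. Minimum cuts

For $\Gamma\subseteq Y\subseteq V$, define
$$Y^\circ=\{v\in Y: v\text{ is not a variable and }\mathrm{ch}(v)\subseteq Y\},\qquad \partial Y=Y\setminus Y^\circ .$$
On any path from a variable to $\Gamma$, the first vertex in $Y$ lies in $\partial Y$. So $\partial Y$ is a cut. Also $Y\subseteq\overline{\partial Y}$, by induction on terms. Call $Y$ *tight* if $|\partial Y|=\rho$.

If $v\notin\overline C$, walking backwards from $v$ gives a path from a variable to $v$ that avoids $\overline C$. Hence $\Gamma\subseteq\overline C$ for every cut $C$. If $C$ is a minimum cut, the inclusion $\partial\overline C\subseteq C$ gives $\partial\overline C=C$, so $\overline C$ is tight.

We use the standard submodularity argument. Since $(Y\cap W)^\circ=Y^\circ\cap W^\circ$ and $(Y\cup W)^\circ\supseteq Y^\circ\cup W^\circ$, we have
$$|\partial(Y\cap W)|+|\partial(Y\cup W)|\le|\partial Y|+|\partial W|.$$
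If $Y$ and $W$ are tight, equality must hold. In that case
$$Y\cap W\text{ and }Y\cup W\text{ are tight, and }(Y\cup W)^\circ=Y^\circ\cup W^\circ. \tag{1}$$

**Lemma 4.**

(a) *If $C$ is a minimum cut and $U\subseteq C$ contains no variable, then $|\mathrm{ch}(U)\setminus\overline C|\ge|U|$.*

(b) $1\le\nu\le\min\{2^h,(s/\rho)^\rho\}$.

*Proof.* (a) Put $N=\mathrm{ch}(U)\setminus\overline C$. The cut $\partial(\overline C\cup N)$ is contained in $(C\setminus U)\cup N$. So $|N|\ge|U|$, and if equality holds then $\overline C\cup N$ is tight.

(b) Let $Y$ be a maximal tight set and $C=\partial Y$. Then $Y=\overline C$, and the last sentence of (a) shows that $C$ is expanding. So $\nu\ge1$.

By Menger's theorem there are $\rho$ vertex-disjoint paths from the variables to $\Gamma$. A minimum cut consists of one vertex from each. The AM–GM inequality gives $\nu\le(s/\rho)^\rho$.

Let $S$ be the set of subterms counted by $h$. We show that an expanding minimum cut $C$ is determined by $\overline C\cap S$, which gives $\nu\le2^h$.

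Suppose that $C\ne C'$ are expanding minimum cuts with $\overline C\cap S=\overline{C'}\cap S$. Their closures differ, so we may assume $\overline{C'}\not\subseteq Y:=\overline C$. By (1), we can choose a minimal tight set $Z$ with $Y\subsetneq Z\subseteq Y\cup\overline{C'}$.

We claim that every $v\in Z\setminus Y$ lies in $\partial Z$. This is clear if $v$ is a variable. Otherwise, since $v\notin\Gamma\cup S$, it belongs to some minimum cut $E$. The set $W=\overline E\cap Z$ is tight and contains $v$, so $Y\cup W=Z$ by minimality. Now $v\notin Y^\circ$, and $v\notin W^\circ$ because $v\in\partial\overline E$. By (1), $v\notin Z^\circ$, proving the claim.

Since $\partial Z\cap Y\subseteq C$ and $|\partial Z|=|C|$, the set $U=C\setminus\partial Z$ has size $|Z\setminus Y|\ge1$. But $U\subseteq Z^\circ$, so $U$ contains no variable and $\mathrm{ch}(U)\setminus Y\subseteq Z\setminus Y$. This contradicts the expansion of $C$. ∎

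## 3. Proof of Theorem 1

### The code

First let $A=\mathbb F_q^2$. For each $d$-ary symbol $f$, choose uniformly random affine maps
$$L_{f,\mathbf b}:\mathbb F_q^d\to\mathbb F_q\quad(\mathbf b\in\mathbb F_q^d),\qquad M_{f,a}:\mathbb F_q^d\to\mathbb F_q\quad(a\in\mathbb F_q),$$
all independently. Writing $\mathbf a=(a_1,\dots,a_d)$ and $\mathbf b=(b_1,\dots,b_d)$, define
$$f\big((a_1,b_1),\dots,(a_d,b_d)\big)=(a,b),\qquad a=L_{f,\mathbf b}(\mathbf a),\quad b=M_{f,a}(\mathbf b). \tag{2}$$
The second map is indexed by the *output* coordinate $a$.

Fix an order of $V$ in which each term follows its proper subterms. The *run* on an input $\xi$ computes the values $(a_v,b_v)$ in this order, with $a_v$ before $b_v$. Each coordinate of a non-variable is obtained by a *query*, meaning a map index together with the point at which that map is evaluated.

A *repetition* is an equality $a_u=a_v$ or $b_u=b_v$ with $u\ne v$. A run without repetitions is *separated*. Distinct subterms with the same symbol have distinct argument lists. Therefore:

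$(*)$ *As long as no repetition has occurred in a run, its next query uses a map not yet used in that run.*

For each non-expanding minimum cut $C$, fix a nonempty set $U_C\subseteq C$ of non-variables such that $N_C=\mathrm{ch}(U_C)\setminus\overline C$ has size $|U_C|$. Such a set exists by Lemma 4(a). That lemma and Hall's theorem also give a perfect matching of the members of $U_C$ to direct subterms in $N_C$.

A run defines two $U_C\times N_C$ matrices $\mathsf L_C$ and $\mathsf M_C$. The $(u,w)$ entry of $\mathsf L_C$ is the sum of the coefficients, in the $L$-map used at $u$, of the argument positions occupied by $w$. The matrix $\mathsf M_C$ is defined in the same way from the $M$-maps.

Call $\xi$ *good* if its run is separated and all these matrices are invertible. Probabilities below are over both the code and uniform inputs.

**Lemma 5.** $\Pr(\xi\text{ is good})=1-O(1/q)$.

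*Proof.* Consider an ideal run in which each non-variable subterm has its own independent pair of random affine maps. By $(*)$, the real and ideal runs, together with the maps they use, have the same distribution when stopped at the first repetition. So it suffices to treat the ideal run.

There the constant terms make all $2s$ coordinates independent and uniform. A repetition therefore has probability at most $s(s-1)/q$.

Each determinant is a polynomial of degree at most $\rho$ in independent uniform coefficients. It is nonzero, because the matching gives a choice of coefficients that produces a permutation matrix. By the Schwartz–Zippel lemma it vanishes with probability at most $\rho/q$. A union bound finishes the proof. ∎

**Lemma 6.** *Let $C$ be a non-expanding minimum cut and let $\xi$ be good. If the run on an input $\xi'$ agrees with the run on $\xi$ throughout $\overline C$, then the runs also agree on $N_C$.*

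*Proof.* Use primes for the second run. For $u\in U_C$ we have $a_u=a'_u$, so both runs use the same $M$-map at $u$. All arguments of $u$ lie in $\overline C\cup N_C$. The equations $b_u=b'_u$ therefore give
$$\mathsf M_C\,(b_w-b'_w)_{w\in N_C}=0.$$
So the $b$-coordinates agree on $N_C$. Both runs then use the same $L$-map at each $u\in U_C$, and the equations $a_u=a'_u$ give $\mathsf L_C\,(a_w-a'_w)_{w\in N_C}=0$. So the $a$-coordinates agree too. ∎

### Collisions between good inputs

**Lemma 7.** *For independent uniform inputs $\xi,\xi'$,*
$$\Pr\big(\xi,\xi'\text{ are good and }\psi(\xi)=\psi(\xi')\big)\le\nu q^{-2\rho}+4^s q^{-2\rho-1}.$$

*Proof.* Reveal the run on $\xi$ and then the run on $\xi'$, one coordinate at a time. Reveal only values, not the coefficients of the maps. Stop if either run has a repetition.

Call a coordinate of the second run *fresh* if it belongs to a variable or if its query was not made in the first run. Freshness is known before the coordinate is revealed.

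A fresh coordinate is uniform conditional on the past. This is clear for variables. Otherwise, by $(*)$, its map has been queried at most once before, in the first run and at a different point. The values of a random affine map at two distinct points are independent and uniform.

When both runs are separated, define
$$Y_a=\{v:a_v=a'_v\},\qquad P=\{v\in Y_a:a'_v\text{ is fresh}\},$$
$$Y_b=\{v:b_v=b'_v\},\qquad Q=\{v\in Y_b:b'_v\text{ is fresh}\}.$$
Successive conditioning gives, for fixed $P_0,Q_0\subseteq V$,
$$\Pr(\text{both runs are separated},\ P=P_0,\ Q=Q_0)\le q^{-|P_0|-|Q_0|}. \tag{3}$$
The pairs with $|P_0|+|Q_0|>2\rho$ contribute at most $4^sq^{-2\rho-1}$. By (3), the lemma now follows from this claim.

*Claim. If both inputs are good, their outputs agree, and $|P|+|Q|\le2\rho$, then $P=Q$ and this set is an expanding minimum cut.*

Suppose $v\in Y_a$ and the query for $a'_v$ was made in the first run at $u$. Then $a_u=a'_v=a_v$, so $u=v$ by separation. The same argument applies to $b$-coordinates. By (2), for non-variable $v$ we obtain
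$$v\in Y_a\setminus P\ \Longrightarrow\ \mathrm{ch}(v)\subseteq Y_a\cap Y_b, \tag{4}$$
$$v\in Y_b\setminus Q\ \Longrightarrow\ v\in Y_a\text{ and }\mathrm{ch}(v)\subseteq Y_b. \tag{5}$$
Both $Y_a$ and $Y_b$ contain $\Gamma$, and (4) and (5) give $\partial Y_a\subseteq P$ and $\partial Y_b\subseteq Q$. Since $|P|+|Q|\le2\rho$, both sets are tight, with $P=\partial Y_a$ and $Q=\partial Y_b$.

By (1), $Y=Y_a\cap Y_b$ is tight. Put $C=\partial Y$. If the runs agree on all arguments of a term, they agree on that term, so $Y=\overline C$. If $C$ were not expanding, Lemma 6 would put the nonempty set $N_C$ inside $\overline C$, contrary to its definition. So $C$ is expanding.

By (4), $Y_a^\circ\subseteq Y^\circ$. Hence
$$|Y_a|=\rho+|Y_a^\circ|\le\rho+|Y^\circ|=|Y|.$$
Thus $Y_a=Y$ and $P=C$.

By (5), $Y_b^\circ\subseteq Y_a=Y$. So $U=Y_b^\circ\setminus Y^\circ$ is a set of non-variable members of $C$. Tightness of $Y$ and $Y_b$ gives $|U|=|Y_b\setminus Y|$, while $\mathrm{ch}(U)\setminus\overline C\subseteq Y_b\setminus Y$. Since $C$ is expanding, $U$ is empty. Thus $Y_b=Y$ and $Q=C$. ∎

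### From collisions to entropy

For a fixed code, put
$$g(\eta)=\Pr_\xi(\xi\text{ is good and }\psi(\xi)=\eta),\qquad G=\sum_\eta g(\eta).$$
Let $\gamma=\mathbb E\,G$ and $\kappa=\mathbb E\sum_\eta g(\eta)^2$, with expectations over the code. Lemmas 5 and 7 say that $\gamma=1-O(1/q)$ and $\kappa\le(\nu+O(1/q))q^{-2\rho}$.

Conditioning on whether the input is good cannot increase entropy, so
$$H_1(\psi)\ge G\ln G+\sum_\eta g(\eta)\ln\frac1{g(\eta)}.$$
Apply Jensen's inequality to the expectation of each term. For the second, use the probability weights $\Pr(\text{code})\,g(\eta)/\gamma$. This gives
$$\mathbb E H_1(\psi)\ge\gamma\ln\gamma+\gamma\ln\frac\gamma\kappa\ge2\rho\ln q-\ln\nu-O\Big(\frac{\ln q}q\Big). \tag{6}$$

Now let $n$ be any large integer. Baker, Harman and Pintz [8] proved that $[x-x^{0.525},x]$ contains a prime for all sufficiently large $x$. So there is a prime $q\le\sqrt n$ with $q^2/n=1-O(n^{-0.2375})$.

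Embed $\mathbb F_q^2$ in $A$ and extend the functions (2) arbitrarily. With probability $(q^2/n)^k$, all input symbols lie in $\mathbb F_q^2$. Conditioning on this event and using (6), we obtain
$$\mathbb E H_1(\psi)\ge\rho\ln n-\ln\nu-O(n^{-1/5}). \tag{7}$$
Some code attains at least this expectation. Together with Lemma 4 and $H_0\ge H_1$, this proves Theorem 1. ∎

### Several receivers

The distribution of the code depends only on the symbols and on $n$. It therefore serves several receivers at once.

**Corollary 8.** *Let $\Gamma_1,\dots,\Gamma_m$ be fixed term sets, possibly sharing symbols and variables, with parameters $\rho_j,\nu_j$. There is one interpretation whose induced maps satisfy*
$$\sum_j\big(\rho_j\ln n-H_1(\psi_j)\big)\le\sum_j\ln\nu_j+O(n^{-1/5}).$$
*Suppose also that all the $\Gamma_j$ have the same $k$ variables, with $\rho_j=k$ and $\nu_j=1$. Then all receivers recover a common uniform input in $A^k$ with probability $1-O(n^{-1/5})$.*

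*Proof.* Sum (7) over $j$ and choose a code. Each summand on the left is nonnegative. So in the second case every $\psi_j$ has image size $(1-O(n^{-1/5}))n^k$. At least $2|\mathrm{im}\,\psi_j|-n^k$ inputs are alone in their fibre under $\psi_j$. Take a union bound over $j$. ∎

### An explicit code for the case study

On $\mathbb F_q^2$, put
$$f\big((a,b),(a',b')\big)=(c,\ b+cb'),\qquad c=a+(b+b')a'.$$
Let $i\in\{x,w\}$ and $j\in\{y,z\}$. The linear map $(u_x,u_w,u_y,u_z)\mapsto(u_i+\lambda_{ij}u_j)_{i,j}$ is invertible exactly when the $2\times2$ matrix $(\lambda_{ij})$ is invertible. Also $\det(b_i+b_j)=\pm(b_x-b_w)(b_y-b_z)$.

So if $b_x\ne b_w$ and $b_y\ne b_z$, every matrix $(c_{ij})$ arises from a unique choice of the $a$-inputs. If $(c_{ij})$ is invertible, the output determines the $b$-inputs. Hence, for $n=q^2$, this code gives $\Gamma_\square$ at least
$$q^2(q-1)^2\,|\mathrm{GL}_2(\mathbb F_q)|=n^4-O(n^{7/2})$$
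outputs.

## 4. Rényi orders above one

In this section all entries of all function tables are independent and uniform in $A$. Evaluate independent uniform inputs $\xi_0,\xi_1,\dots$ one after another, in the fixed order of subterms, revealing table entries only when they are needed.

A step is *fresh* if it assigns a variable or reads an entry not read before in any run. Its value is then uniform conditional on the past. A *hit* is a fresh step whose value has already occurred, in this run or an earlier one.

An input is *regular* if distinct non-variable subterms read distinct table entries in its run. In the run on $\xi_0$, as long as no hit has occurred, all values are distinct and the next step is fresh. Hence
$$\Pr(\xi_0\text{ is not regular})\le\binom s2\Big/n. \tag{8}$$

**Lemma 9.** *Put $\sigma=\min\{\rho,2\}$ and fix $j\ge1$. Uniformly over the outcomes of the runs on $\xi_0,\dots,\xi_{j-1}$, the conditional probabilities satisfy*
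$$\Pr\big(\xi_j\text{ is regular and }\psi(\xi_j)=\psi(\xi_0)\big)=O(n^{-\rho}),$$
$$\Pr\big(\psi(\xi_j)=\psi(\xi_0)\big)=O(n^{-\sigma}).$$
*The implied constants may depend on $j$.*

*Proof.* Each step of the new run is a hit with conditional probability at most $(j+1)s/n$. So the probability of at least $t$ hits is $O(n^{-t})$. Assume $\psi(\xi_j)=\psi(\xi_0)$. It suffices to find $\rho$ hits in the regular case and $\sigma$ hits in general.

Let $W$ be the set of values in the earlier runs. Let $Y\supseteq\Gamma$ be the set of subterms whose value in the new run lies in $W$. Every entry read in an earlier run has its arguments and its value in $W$. So no member of $\partial Y$ reads such an entry.

If $\xi_j$ is regular, every member of $\partial Y$ is therefore a hit, and $|\partial Y|\ge\rho$.

In general, let $v$ be the first member of $Y$. It lies in $\partial Y$. It cannot reread an entry of the current run, since the earlier reader would belong to $Y$. So $v$ is a hit, which settles the case $\rho=1$.

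Suppose that $\rho\ge2$ and that $v$ is the only hit. The subterms before $v$ have values outside $W$. These values are distinct: a first repetition, not being a hit, would require two distinct subterms to read the same entry, which requires an earlier repetition. Let $B$ be the set of these values.

We claim that no subterm after $v$ rereads an entry read in this run at or before $v$. Otherwise, let $u$ be the first to do so, and let $u'$ be such an earlier reader. The arguments of $u'$ precede $v$, so the argument values of $u$ lie in $B$.

The value of $v$ lies in $W$. By the choice of $u$, every value strictly between $v$ and $u$ either lies in $W$ or was produced by a fresh step after $v$. Those steps are not hits, so none of these values lies in $B$. Hence all arguments of $u$ precede $v$. By distinctness they equal the corresponding arguments of $u'$. So $u=u'$, a contradiction that proves the claim.

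Since $|\partial Y|\ge2$, we can choose $w\in\partial Y\setminus\{v\}$. Its value lies in $W$ and it is not a hit, so it rereads an entry. That entry was first read in the current run, at a fresh step with value in $W$. This step must be $v$, contradicting the claim. ∎

### The lower bound in Theorem 2

For a fixed interpretation, write $p=r+e$, where $r(\eta)$ is the probability that the input is regular and has output $\eta$. Put $\theta=\alpha-1$, $m=\lceil\theta\rceil$ and $\eta_0=\psi(\xi_0)$. Let $\mathcal F$ denote the information in the run on $\xi_0$.

The conditional expectation of $r(\eta_0)^m$ is the conditional probability that $\xi_1,\dots,\xi_m$ are all regular with output $\eta_0$. The same holds for $p(\eta_0)^m$ without regularity. Applying Lemma 9 successively gives
$$\mathbb E[r(\eta_0)^m\mid\mathcal F]=O(n^{-\rho m}),\qquad \mathbb E[p(\eta_0)^m\mid\mathcal F]=O(n^{-\sigma m}).$$
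By Jensen's inequality, both bounds remain true with $\theta$ in place of $m$. Therefore
$$\mathbb E\sum_\eta r(\eta)^\alpha\le\mathbb E\sum_\eta p(\eta)r(\eta)^\theta=\mathbb E\,r(\eta_0)^\theta=O(n^{-\rho\theta}). \tag{9}$$
Regularity of $\xi_0$ is determined by $\mathcal F$, so (8) gives
$$\mathbb E\sum_\eta e(\eta)^\alpha\le\mathbb E\big[\mathbf 1_{\{\xi_0\text{ not regular}\}}\,p(\eta_0)^\theta\big]=O(n^{-1-\sigma\theta}).$$
Since $p^\alpha\le2^\theta(r^\alpha+e^\alpha)$, some interpretation has
$$\sum_\eta p(\eta)^\alpha=O(n^{-\rho\theta}+n^{-1-\sigma\theta}).$$
Its entropy is at least $\min\{\rho,\sigma+1/\theta\}\ln n-O(1)$. This minimum equals $\min\{\rho,2+1/\theta\}$, as required.

### Proof of Theorem 3

Fix a partition $\pi$, and write $c=c(\pi)$ and $\rho_\pi=\rho(\Gamma/\pi)$. The inputs that are constant on the blocks of $\pi$ have total probability $n^{-c}$ and produce at most $n^{\rho_\pi}$ outputs. By convexity, every interpretation satisfies
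$$\sum_\eta p(\eta)^\alpha\ge n^{-\alpha c-\theta\rho_\pi},\qquad \max_\eta p(\eta)\ge n^{-c-\rho_\pi}.$$
These give both upper bounds.

For the lower bound, use the uniformly random interpretation. Write $p=\sum_\pi p_\pi$, where $p_\pi$ is the contribution of the inputs whose pattern of equal coordinates is exactly $\pi$.

Such an input corresponds to an input of $\Gamma/\pi$ with distinct coordinates. That input is regular, because $\Gamma/\pi$ is flat. Its output determines, and is determined by, the corresponding output of $\Gamma$. Applying (9) to $\Gamma/\pi$ gives
$$\mathbb E\sum_\eta p_\pi(\eta)^\alpha=O\big(n^{-\alpha c(\pi)-\theta\rho_\pi}\big).$$
The number of partitions does not depend on $n$, so $\mathbb E\sum_\eta p(\eta)^\alpha=O(n^{-\theta R_\alpha})$. This proves the result for finite $\alpha$.

Finally, every distribution satisfies
$$H_\infty\ge(1-1/\alpha)H_\alpha. \tag{10}$$
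Letting $n\to\infty$ and then $\alpha\to\infty$ gives the lower bound for $H_\infty$. ∎

### Sharpness in Theorem 2

For $\rho=1$, take a single variable. For $\rho\ge2$, take one symbol $f$ of arity $2\rho$ and the terms
$$t_i=f(x_1,\dots,x_\rho,\mathbf w_i)\qquad(1\le i\le\rho),$$
where the list $\mathbf w_i$ has length $\rho$, with $x_2$ in position $i$ and $x_1$ elsewhere.

The terms are distinct and the edges $x_i\to t_i$ are disjoint paths, so the min-cut is $\rho$. Identifying $x_1$ with $x_2$ makes all the terms equal, which gives a partition with $c(\pi)=\rho_\pi=1$. Thus
$$R_\alpha\le\min\Big\{\rho,\ 1+\frac{\alpha}{\alpha-1}\Big\}=\min\Big\{\rho,\ 2+\frac1{\alpha-1}\Big\}.$$
By Theorem 3, this matches the lower bound.

The final assertion of Theorem 2 follows for $1<\alpha<\infty$. For $\alpha\le1$ it follows from Theorem 1. For $\alpha=\infty$, inequality (10) gives rate at least $\min\{\rho,2\}$ for every term set, and the example has rate at most $2$. ∎

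## 5. What remains open

I do not know whether $D(\Gamma,n)/n^\rho\to1$ for every term set with $\nu>1$. Theorem 1 gives only the lower bound $1/\nu$ for the limit inferior. Also, for orders above $1+1/(\rho-2)$, the results determine the worst-case rate and the rate of every flat term set, but not the rate of each individual nested term set.
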